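# Hypergraph Minimum Cut with Few Passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A streaming algorithm reads the weighted hyperedges of an $n$-vertex hypergraph in arbitrary order, possibly several times, using limited memory. In graphs, near-linear space and a few passes suffice to find an exact minimum cut. In hypergraphs, the known algorithms with comparable resources are approximate or require small connectivity.

We give upper and lower bounds for the exact problem in hypergraphs of arbitrary rank, where $W\ge n$ bounds the total weight:
(i) a minimum cut can be found in $3r$ passes using $\tilde O(nW^{1/r})$ bits;
(ii) in particular, for polynomially bounded $W$, it can be found in $O(\log n/\log\log n)$ passes using $\tilde O(n)$ bits; and
(iii) for every $p\le\frac12\log\log n$, a $p$-pass algorithm needs $n^{1+(1-o(1))/p}$ bits, even for simple unweighted hypergraphs with polynomially many hyperedges.
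For polynomially bounded weights and this range of $p$, the space complexity is therefore $n^{1+\Theta(1/p)}$.

## 1 Introduction

The minimum cut is the basic measure of how well a network is connected, and hypergraphs model networks in which one link can join many vertices. Let $H=(V,E,w)$ be a hypergraph on $n$ vertices with positive integer weights. A *cut* is a nonempty proper subset $S\subset V$, and its weight is $w(\delta(S))$, where
$$\delta(S):=\{e\in E:\ e\cap S\neq\emptyset,\ e\setminus S\ne\emptyset\}.$$
We write $\lambda$ for the minimum weight of a cut. The *rank* of $H$ is the largest size of a hyperedge, and $H$ is *simple* if no hyperedge is repeated. Throughout, $W\ge n$ is a known upper bound on the total weight, and $\tilde O(\cdot)$ hides factors polylogarithmic in $W$.

**Definition 1.1 (Streaming Algorithm).** A *$p$-pass algorithm* knows $V$ and reads the list of pairs $(e,w(e))$, in adversarial order, $p$ times. It is a *semi-streaming* algorithm if it uses $\tilde O(n)$ bits of memory.

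For graphs, an exact minimum cut requires $\Omega(n^2)$ bits in one pass [Zel11]. Semi-streaming algorithms find one in two passes if the graph is simple and unweighted [RSW18, AD21], and in $O(\log n)$ passes if it is weighted [MN20]. For weighted graphs, $O(r)$ passes and $\tilde O(rn^{1+1/r})$ space also suffice [KK25].

These algorithms begin with a sparsifier or a random contraction, and rely on the limited structure of near-minimum cuts in graphs. Hypergraphs lack this structure. Adding $V$ itself as a heavy hyperedge makes every cut near-minimum, without changing which cuts are minimum. The same effect can be produced by many small, light hyperedges, which meet all the vertices only after an unknown contraction.

There are two simple baselines for hypergraphs. Vertex-ordering algorithms [Que98] run in $\tilde O(n)$ space but take polynomially many passes. Sparse connectivity certificates [GMT15, CX17] have size proportional to $\lambda n$. To our knowledge, no semi-streaming algorithm with polylogarithmically many passes was known.

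**Question 1.2.** Can an exact minimum cut of a hypergraph be found by a semi-streaming algorithm with few passes? How much space is needed for a given number of passes?

### 1.1 Main Results

Our first result is an algorithm whose space bound does not depend on the rank. It returns both a cut and its weight.

**Theorem 1.3 (Minimum Cut in $3r$ Passes).** For every $r\in\{1,\dots,\lceil\log W\rceil\}$, there is a $3r$-pass algorithm that finds a minimum cut of a weighted hypergraph using $\tilde O(nW^{1/r})$ bits. It succeeds with probability at least $1-n^{-2}$, and its running time is polynomial in its space bound and the length of the stream.

Taking $r=\lceil\log W/\log\log W\rceil$ answers the first part of the question.

**Corollary 1.4 (Semi-Streaming Minimum Cut).** A minimum cut of a weighted hypergraph can be found with high probability in $O(\log W/\log\log W)$ passes using $\tilde O(n)$ bits.

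It follows also that two parties, each holding some of the hyperedges, can find a minimum cut by exchanging $\tilde O(n)$ bits. Our second result shows that a tradeoff of this form is necessary.

**Theorem 1.5 (Lower Bound for $p$ Passes).** Let $n$ be sufficiently large and $1\le p\le\frac12\log\log n$. Every $p$-pass algorithm that computes $\lambda$ with probability at least $2/3$ uses at least
$$\frac{n^{1+1/p}}{(\log n)^{O(2^p)}}=n^{1+(1-o(1))/p}$$
bits. This holds even for simple unweighted hypergraphs with $O(n^{10})$ hyperedges and rank $(\log n)^{O(2^p)}$.

Thus, for $W=n^c$ with a fixed $c\ge 11$, the $p$-pass space complexity is $n^{1+\Theta(1/p)}$ for all $p\le\frac12\log\log n$. (For $p\le2$, the upper bound follows by storing the input.) Semi-streaming algorithms need $\Omega(\log\log n)$ passes on simple hypergraphs, in contrast to two passes on simple graphs.

### 1.2 Related Work

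**Cuts in hypergraph streams.** Hypergraph cut sparsifiers can be constructed in one pass [KK15], also in the presence of deletions [GMT15, KPS24], and $\tilde O(n/\epsilon^2)$ hyperedges suffice for any rank [CKN20]. They give a $(1+\epsilon)$-approximate minimum cut. For graphs, the one-pass complexity of this approximation is $\tilde\Theta(n/\epsilon)$ [DGL+25, LNSW26].

**Hypergraph minimum cut in other models.** Sequential algorithms use vertex orderings [Que98, CX17], random contraction [GKP17, CXY18, FPZ19], or isolating cuts [CQ21]. Chakrabarty and Liao [CL26] study hypergraph connectivity with cut queries, and point out that the tradeoff between rounds and queries is poorly understood for hypergraph cuts.

**Structure of minimum cuts.** The exact minimum cuts of a hypergraph are represented by a hypercactus [Che99, FJ99, CX17], which can be derived from Cunningham's decomposition of submodular functions [Cun83]. Our structural lemmas are approximate analogues of parts of this theory, and we borrow the term *brittle* from it.

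## 2 Technical Overview

Fix a minimum cut $X$ of $H$, which is used only in the analysis. A hyperedge that meets every vertex contributes equally to all cuts and can be discarded. The algorithm searches for a contraction of $H$ that preserves $X$, and in which every hyperedge of $\delta(X)$ is of this kind. Finding a minimum cut is then a connectivity problem.

Each pass samples hyperedges so that $X$ is close to minimum in the sample, in an additive sense. We show that such a cut is of one of two types. Cuts of the first type are covered by a few Monge matrices, which can be searched directly. Cuts of the second type are covered by further contractions, on which the next pass can afford a higher sampling rate. The main difficulty is to keep the total size of these contractions linear, since losing even a constant factor in each pass would exceed the semi-streaming bound.

We set $\ell:=\lceil\log W\rceil$ and $\gamma:=1/(24\ell)$. A *word* has $O(\ell)$ bits. This section derives both theorems from lemmas that are proved in the appendices.

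### 2.1 Hyperedge Sampling

We measure progress as follows. For $A\subseteq V$, let
$$\operatorname{miss}(A):=w(\{e\in\delta(X):\ e\cap A=\emptyset\}).$$
This quantity does not increase when $A$ grows.

**Definition 2.1 (Good Instance).** An *instance* is a partition of $V$ into at least two *supervertices*, which we identify with the corresponding contraction of $H$. It *preserves* $X$ if $X$ is a union of supervertices. It is *$\Lambda$-good* if, in addition, $\operatorname{miss}(v)\le\Lambda$ for every supervertex $v$.

The partition into singletons is $W$-good. The next lemma shows that contracting a sample of the hyperedges outside $\delta(X)$ improves an instance. Its proof counts components, as is common in bounds on network reliability [GK13, CLP24].

**Lemma 2.2 (Random Contraction).** Consider an instance that preserves $X$, and contract each $e\notin\delta(X)$ independently with probability $1-\exp(-\tau w(e))$. For all $\mu>0$ and $c\ge1$, the probability that some resulting component $C$ has $\operatorname{miss}(C)\ge\mu$ is at most
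$$n^c\exp\big(-(1-2^{-c})\mu\tau\big).$$

A *sample at rate $\tau$* is an unweighted hypergraph $R$ with $\operatorname{Poisson}(\tau w(e))$ copies of each hyperedge $e$, chosen independently. We sample a $\Lambda$-good instance at rate $h/\Lambda$, for a parameter $h$. The cut $X$ may then be crossed by far more than $h$ copies, but the error in the following lemma does not depend on their number.

**Lemma 2.3 (One-Pass Sampling).** Let $h\ge3\ln(n/\gamma)$ be an integer with $h\le W^{O(1)}$. There are an integer $\eta=O(\sqrt h\,\ell\log h)$ and a one-pass procedure with the following guarantees. Given $\Lambda>0$ and an instance with $N$ supervertices, it draws a sample $R$ at rate $h/\Lambda$ and outputs a hypergraph $J$.

1. $J$ has at least two vertices. It is obtained from $R$ by merging supervertices, and deleting the copies that meet only one or all of the resulting vertices.
2. The procedure always uses $O(hN)$ words, including the representation of $J$.
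3. If the instance is $\Lambda$-good, then with probability at least $1-2\gamma$, the set $X$ is a cut of $J$ whose size exceeds the minimum by at most $\eta$.

Both lemmas are proved in Appendix B.

### 2.2 Structure of Near-Minimum Cuts

Let $J$ be an unweighted hypergraph with vertex set $U$ and minimum cut size $L$, possibly zero. Call a cut *light* if its size is at most $L+\eta$. For distinct $s,t\in U$, define a preorder on $U$ by
$$u\preceq_{s,t}v\iff\text{no light cut contains }s,v\text{ and avoids }t,u.$$

**Definition 2.4 (Brittle and Rigid Cuts).** A light cut $Y$ is *brittle* if there are $s\in Y$, $t\notin Y$ and vertices $u_1,u_2,u_3$, pairwise incomparable under $\preceq_{s,t}$, such that $u_1\in Y$ and $u_2\notin Y$. Every other light cut is *rigid*.

The preorder $\preceq_{t,s}$ is the reverse of $\preceq_{s,t}$, so a cut and its complement have the same type.

A *grid* is a list of distinct vertices $(s;\,a_1,\dots,a_x;\,b_1,\dots,b_y)$ that omits at least one vertex of $U$. Its *size* is $x+y+1$, and its *entries* are the cuts
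$$S_{ij}:=\{s,a_1,\dots,a_i,b_1,\dots,b_j\},\qquad 0\le i\le x,\quad 0\le j\le y .$$
Dilworth's theorem lets us cover the rigid cuts by grids.

**Lemma 2.5 (Rigid Cuts).** Given $J$, a randomized procedure outputs grids of total size $O(|U|\ell^2)$. For each rigid cut, with probability at least $1-\gamma$, this cut or its complement is an entry of one of the grids.

When the vertices of $J$ partition $V$, the weights in $H$ of the entries of a grid form a Monge matrix. Searching such matrices for a minimum cut is due to Mukhopadhyay and Nanongkai [MN20], and the $r$-round search is due to Kenneth-Mordoch and Krauthgamer [KK25]. Appendix C proves Lemma 2.5, and for completeness also the version of their search that we need.

**Lemma 2.6 (Grid Search).** Given a grid of size $k$, an entry of minimum weight in $H$, and its weight, can be found in $r$ passes using $O(kn^{1/r})$ counters.

There may be exponentially many brittle cuts. We show that a brittle cut can only cross light cuts whose sets of crossing hyperedges are almost the same as its own. A low-diameter decomposition then groups the brittle cuts so that different groups are nested. This gives our main structural lemma, proved in Appendix D.

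**Lemma 2.7 (Brittle Cuts).** There is a number $D=O(\eta\ell^2)$, depending only on $n,W,\eta$, for which the following holds. Given $J$, a randomized procedure outputs pairs $(P,F)$, where $P$ is a partition of $U$ with at least three parts and $F$ is a set of hyperedges of $J$.

1. Always $\sum_P(|P|-2)\le|U|-2$, and all the partitions together can be stored in $O(|U|)$ words.
2. For each brittle cut $Y$, with probability at least $1-2\gamma$, there is a pair $(P,F)$ such that $Y$ is a union of parts of $P$ and $|F\triangle\delta_J(Y)|\le D$.

The procedures of Lemmas 2.5 and 2.7 do not access the stream. They take polynomial time, and their working space is linear in the representation of $J$. The sets $F$ are produced one at a time.

### 2.3 Minimum Cut in $3r$ Passes

Set $K:=\lceil2W^{1/(2r)}\rceil$ and $h:=C_0K^2\ell^{12}$, where $C_0$ is a sufficiently large integer constant. The algorithm applies the following phase repeatedly.

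**Algorithm 1: One phase, on an instance $G$ with parameter $\Lambda$**

1. Compute $J$ in one pass, using Lemma 2.3.
2. Save the grids given by Lemma 2.5.
3. Mark each hyperedge of $J$ independently with probability $\varphi:=\gamma/D$.
4. For each pair $(P,F)$ given by Lemma 2.7, merge all parts of $P$ that are connected by marked hyperedges outside $F$. If at least two parts remain, output the resulting instance as a *child* of $G$.

**Claim 2.8.** Suppose $G$ is $\Lambda$-good. With probability at least $1-6\gamma$, a saved grid has $X$ or $V\setminus X$ as an entry, or some child is $(\Lambda/K)$-good.

*Proof.* Except with probability $2\gamma$, the set $X$ is a light cut of $J$. If it is rigid, Lemma 2.5 applies.

If it is brittle, then except with probability $2\gamma$ there is a pair $(P,F)$ as in Lemma 2.7(2). The marks are independent of this pair. Hence, except with probability $\varphi D=\gamma$, no hyperedge of $F\triangle\delta_J(X)$ is marked. Step 4 then contracts exactly the marked hyperedges of $J$ that do not cross $X$, so it outputs a child that preserves $X$.

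For the analysis, also mark each deleted copy in $R$ with probability $\varphi$. The marked copies form a sample at rate $\varphi h/\Lambda$. Apply Lemma 2.2 with $c=1$ to those that do not cross $X$. Except with unconditional probability $\gamma$, each of their components $C$ satisfies
$$\operatorname{miss}(C)<\frac{2\Lambda\ln(n/\gamma)}{\varphi h}=O\Big(\frac{\Lambda\ell^5\log h}{\sqrt h}\Big)\le\frac\Lambda K ,$$
where the last step holds for large $C_0$.

A deleted copy that does not cross $X$ lies inside one vertex of $J$. Therefore every supervertex of the child is a union of these components, and the child is $(\Lambda/K)$-good. The failure probabilities sum to at most $6\gamma$. ∎

*Proof of Theorem 1.3.* Level $0$ consists of the partition into singletons. For $i=0,\dots,2r-1$, run Algorithm 1 with $\Lambda=W/K^i$ on all instances of level $i$ in a common pass. Their children form level $i+1$. Then search all saved grids in $r$ common passes, using Lemma 2.6. Each grid gives one candidate cut.

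During the last pass, also process every instance of level $2r$ as follows. Sum the weights of the hyperedges that meet all its supervertices, and maintain the connected components formed by the other hyperedges. If there are at least two components, any one of them is a cut whose weight is this sum, and it becomes a candidate. The algorithm returns the lightest candidate.

We first prove correctness. By Claim 2.8, with probability at least $1-12r\gamma\ge1/2$, a saved grid contains a minimum cut or some instance of level $2r$ is $(W/K^{2r})$-good. Consider the second case. Since $W/K^{2r}<1$ and the weights are integers, $\delta(X)$ consists exactly of the hyperedges that meet all the supervertices. The other hyperedges leave at least two components, so this instance gives a candidate of weight $\lambda$. Every candidate is a cut whose weight is known exactly. Thus $\lceil2\log n\rceil$ parallel repetitions achieve success probability $1-n^{-2}$.

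We next bound the space. An instance with $N$ supervertices has at most $N-2$ children, and their sizes $N'$ satisfy $\sum(N'-2)\le N-2$, by Lemma 2.7(1). By induction, every level satisfies $\sum(N-2)\le n-2$ and has at most $n$ instances. It therefore has at most $3n$ supervertices in total, and its samples take $O(hn)$ words.

The children of an instance are stored relative to it. We keep the map from its supervertices to $U$, the partitions $P$, and the merges of Step 4, which takes $O(N)$ words. An arriving hyperedge is mapped to all instances level by level. The grids have total size $O(rn\ell^2)$, so searching them takes $\tilde O(n^{1+1/r})$ bits. Since $h=\tilde O(W^{1/r})$ and $n\le W$, the total is $\tilde O(nW^{1/r})$ bits. ∎

### 2.4 A Lower Bound for $p$ Passes

We reduce from a conjunction of tree pointer-jumping problems [NW93, CCM08]. Combining many pointer-chasing instances to obtain bounds of the form $n^{1+\Omega(1/p)}$ goes back to Guruswami and Onak [GO13].

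**Definition 2.9 (Forest Pointer Jumping).** There are $q$ copies of a rooted tree with leaves at depth $p+1$. Nodes at depths $0,\dots,p-1$ have $M$ children, and nodes at depth $p$ have $n^5$ children. Each internal node is labeled by a pointer to a child, and each leaf by a bit. The *answer* is the AND of the $q$ bits reached by following the pointers from the roots.

Player $j\in\{0,\dots,p+1\}$ knows the labels at depth $j$. In each of $p$ rounds, the players write messages of fixed lengths on a blackboard, in the order $p+1,p,\dots,0$. The last bit written is the output.

**Lemma 2.10.** Let $n\ge10^4$, $1\le q\le n$ and $2\le M\le n$. Every public-coin protocol for forest pointer jumping with error at most $1/3$ writes more than $qM/(10^4p^2)$ bits.

The reduction assigns a partition to each tree node, and encodes a pointer by the parts of the child's partition. A hyperedge off the followed path meets every part of the relevant partition on the path. It therefore adds only a constant to the minimum cut, although its owner cannot tell that it is off the path.

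**Lemma 2.11.** Let $n$ be sufficiently large, $1\le p\le\frac12\log\log n$ and $M=\lceil n^{1/p}\rceil$. There are integers $q=n/(\log n)^{O(2^p)}$ and $\lambda_0$ for which the following holds. Without communication, the players can turn their inputs into disjoint sets of hyperedges whose union has minimum cut $\lambda_0$ plus the answer. The union is a simple unweighted hypergraph with $n$ vertices, $O(n^{10})$ hyperedges and rank $(\log n)^{O(2^p)}$.

Both lemmas are proved in Appendix E.

*Proof of Theorem 1.5.* The players simulate a $p$-pass algorithm with $S$ bits of memory on the hypergraph of Lemma 2.11. Each player feeds in their own hyperedges and writes the memory state on the blackboard. At the end, player $0$ outputs $1$ if the computed value exceeds $\lambda_0$. The protocol writes $p(p+2)S+1\le4p^2S$ bits. By Lemma 2.10, $S=\Omega(qM/p^4)=n^{1+1/p}/(\log n)^{O(2^p)}$. Since $2^p\le\sqrt{\log n}$, the denominator is $n^{o(1/p)}$. ∎

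### 2.5 Open Questions

**Pass complexity in near-linear space.** For polynomially bounded weights, our results leave a gap between $\Omega(\log\log n)$ and $O(\log n/\log\log n)$ passes. We also do not know whether the number of passes can be polylogarithmic in $n$ for arbitrary $W$.

**Deletions and cut queries.** Lemma 2.3 inspects hyperedges and makes irreversible merges during a pass. Theorem 1.3 therefore applies to insertion-only streams, and it would be interesting to obtain the same tradeoff in dynamic streams or with rounds of cut queries.

## A Preliminaries

### A.1 Notation and Cut Inequalities

We write $\log$ for the base-2 logarithm. Parallel copies of a hyperedge are distinct objects. For a partition $P$, let $\delta(P)$ be the set of hyperedges that meet at least two parts. The common refinement of $P$ and $Q$ is denoted by $P\wedge Q$, and satisfies $\delta(P\wedge Q)=\delta(P)\cup\delta(Q)$. We also regard a cut as a partition with two parts.

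The cut function $f$ of a hypergraph is submodular and posimodular:
$$f(Y)+f(Z)\ge f(Y\cap Z)+f(Y\cup Z),\qquad f(Y)+f(Z)\ge f(Y\setminus Z)+f(Z\setminus Y).$$
The *excess* of a cut $Y$ of $J$ is $\operatorname{ex}(Y):=|\delta_J(Y)|-L\ge0$. If both sets on the right side of either inequality are cuts, each has excess at most $\operatorname{ex}(Y)+\operatorname{ex}(Z)$.

### A.2 Computing on a Stored Sample

Each hyperedge of $J$ is stored either as a list of its vertices or as a list of the vertices it avoids. A minimum cut between two given vertex sets is found by augmenting paths, with unit capacity on each hyperedge. A flow is described by at most one entry vertex and one exit vertex per hyperedge, and the residual network can be searched without writing it down. This takes polynomial time and $O(|U|+|E(J)|)$ words.

We do not store the preorders, auxiliary graphs and intermediate lists of partitions defined below. Each comparison, adjacency or partition is recomputed when needed. These recomputations are nested to constant depth, so they take polynomial time and linear working space.

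### A.3 Probabilistic Tools

If $Z$ is Poisson with mean $\mu$, then $\mathbb E[(1+\theta)^Z]=e^{\theta\mu}$, and $\Pr[Z>2h]\le e^{-h/3}$ whenever $\mu\le h$. Keeping each copy in a sample at rate $\tau$ with probability $\theta$ gives a sample at rate $\theta\tau$.

**Fact A.1.** Let $(Z_v)_v$ be independent, and let $\Pi$ take at most $2^C$ values. Let $\Delta_v$ be the total variation distance between the distribution of $Z_v$ and its distribution given $\Pi$. Then $\mathbb E\sum_v\Delta_v^2\le C$.

Indeed, Pinsker's inequality gives $\mathbb E\Delta_v^2\le I(Z_v;\Pi)$, and independence gives $\sum_vI(Z_v;\Pi)\le C$.

## B Hyperedge Sampling

### B.1 Random Contraction

*Proof of Lemma 2.2.* Let each $e\notin\delta(X)$ arrive according to a Poisson process of rate $w(e)$, and contract the arrivals up to time $\tau$. Every component $C$ lies on one side of $X$, so a hyperedge of $\delta(X)$ crosses $C$ exactly when it meets $C$. Thus
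$$\lambda\le w(\delta(C))=\lambda-\operatorname{miss}(C)+w(\delta(C)\setminus\delta(X)).\tag{1}$$

Call $C$ *active* if $\operatorname{miss}(C)\ge\mu$, and let $k$ be the current number of active components. For $e\notin\delta(X)$, let $j_e$ be the number of active components that $e$ crosses. By (1), $\sum_ew(e)j_e\ge k\mu$.

A union that contains an inactive component is inactive. Hence the arrival of $e$ decreases $k$ by at least $j_e/2$. Indeed, the decrease is at least $j_e-1$ if $j_e\ge2$. If $j_e=1$, an active component merges with an inactive one. If $j_e=0$, then $k$ is unchanged.

By convexity, $(1-x/2)^c\le1-(1-2^{-c})x$ for $x\in[0,1]$. For $k\ge1$, the arrival of $e$ therefore decreases $k^c$ by at least $(1-2^{-c})(j_e/k)k^c$. Summing over the arrival rates gives
$$\frac{d}{d\tau}\mathbb E[k^c]\le-(1-2^{-c})\mu\,\mathbb E[k^c].$$
Initially $k\le n$, and the lemma follows from $\Pr[k\ge1]\le\mathbb E[k^c]$. ∎

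### B.2 The Additive Error

Define
$$\eta:=\Big\lceil2\sqrt h\,\log\big(64\sqrt h\,n^{1+\log h}/\gamma\big)\Big\rceil=O(\sqrt h\,\ell\log h).$$

**Claim B.1.** Let $R$ be a sample at rate $\tau=h/\Lambda$ of a $\Lambda$-good instance. With probability at least $1-2\gamma$:

(a) every supervertex is avoided by at most $2h$ copies in $\delta_R(X)$, and

(b) every cut $S$ of the instance satisfies $|\delta_R(S)|\ge|\delta_R(X)|-\eta$.

*Proof.* The count in (a) is Poisson with mean at most $h$, so (a) fails with probability at most $ne^{-h/3}\le\gamma$.

Call a nonempty set $A$ of supervertices *one-sided* if it is contained in $X$ or in its complement. Let $a(A):=|\delta_R(A)\setminus\delta_R(X)|$, and let $b(A)$ count the copies in $\delta_R(X)$ that avoid $A$. As in (1),
$$|\delta_R(A)|=|\delta_R(X)|-b(A)+a(A).$$
Let $\mathcal B$ be the event that (a) holds and some one-sided $A$ has $b(A)\ge a(A)+\eta/2$. We show that $\Pr[\mathcal B]\le\gamma$.

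Keep each copy outside $\delta_R(X)$ with probability $\theta:=h^{-1/2}$, and let
$$Z:=\max_C\,(1+\theta)^{b(C)},$$
where $C$ ranges over the components formed by the kept copies. We bound $\mathbb E Z$ from both sides.

Suppose $R$ satisfies $\mathcal B$, with witness $A$. Then $a(A)\le b(A)\le2h$. With probability $(1-\theta)^{a(A)}$, no kept copy crosses $A$. In that case some component $C$ lies in $A$, and $b(C)\ge b(A)$. Using $1+\theta\ge2^\theta$, we obtain
$$\mathbb E[Z\mid R]\ge(1-\theta^2)^{a(A)}(1+\theta)^{\eta/2}\ge(1-1/h)^{2h}\,2^{\theta\eta/2}\ge2^{\theta\eta/2}/16.\tag{2}$$

For the upper bound, the components are independent of the copies in $\delta_R(X)$. Given the components, $b(C)$ is Poisson with mean $\tau\operatorname{miss}(C)$. Therefore $\mathbb EZ\le n\,\mathbb E[e^\xi]$, where
$$\xi:=\theta\tau\max_C\operatorname{miss}(C)\le\theta\tau\Lambda=\sqrt h.$$
Lemma 2.2, at rate $\theta\tau$ and with $c=\log h$, gives $\Pr[\xi\ge y]\le n^{\log h}e^{1-y}$ for $0<y\le\sqrt h$. Hence
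$$\mathbb E[e^\xi]=1+\int_0^{\sqrt h}e^y\Pr[\xi\ge y]\,dy\le4\sqrt h\,n^{\log h}.$$
Combining this with (2) yields $\Pr[\mathcal B]\le64\sqrt h\,n^{1+\log h}\,2^{-\theta\eta/2}\le\gamma$.

Now assume that (a) holds and $\mathcal B$ does not. Every one-sided set then has cut size at least $|\delta_R(X)|-\eta/2$. If $S\subseteq X$ or $X\subseteq S$, then $S$ or its complement is one-sided, and (b) follows. Otherwise, $S\setminus X$ and $X\setminus S$ are both one-sided, and posimodularity gives
$$|\delta_R(S)|+|\delta_R(X)|\ge|\delta_R(S\setminus X)|+|\delta_R(X\setminus S)|\ge2|\delta_R(X)|-\eta.\qquad∎$$

### B.3 Storing the Sample

*Proof of Lemma 2.3.* Initially $U$ is the set of supervertices and $J$ has no hyperedges. Insert the sampled copies one at a time, viewing them as subsets of $U$. After each insertion, apply the following rules as long as possible.

- Delete a copy that contains only one vertex of $U$, or all of them.
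- Let $z,u,v\in U$ be distinct. If every cut separating $u$ from $v$ is crossed by more than $2h$ stored copies that avoid $z$, merge $u$ and $v$.

A deleted copy still satisfies the deletion condition after further merges. A merge requires three vertices, so $|U|\ge2$ at all times. This proves item 1.

For item 2, suppose that no rule applies, and fix $z\in U$. Start with the one-part partition of $U\setminus\{z\}$. As long as some part contains two vertices, split that part along a cut that separates them and is crossed by at most $2h$ copies avoiding $z$. Each split increases the number of parts met by at most $2h$ of these copies, each by one. Consequently
$$\sum_{e\not\ni z}(|e|-1)\le2h(|U|-1).$$
Summing over $z$ gives
$$\sum_e(|U|-|e|)(|e|-1)\le2h|U|(|U|-1).$$
The two factors in each term are positive and sum to $|U|-1$, so the larger is at least $(|U|-1)/2$. It follows that
$$\sum_e\min\{|U|-|e|,\ |e|-1\}\le4h|U|.$$
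Storing the smaller of each copy and its complement thus takes $O(hN)$ words. An insertion adds $O(N)$ words, and the rules are tested as in Section A.2.

For item 3, assume the conclusions of Claim B.1. Suppose that $X$ is a union of the current vertices. Every current vertex $z$ contains a supervertex, so by (a) at most $2h$ copies avoid $z$ and cross $X$. The next merge therefore joins vertices on the same side of $X$. By induction, $X$ is a cut of the final $J$. The deleted copies contribute equally to all cuts of $J$, so (b) implies item 3.

Finally, once $2h+1$ copies of a hyperedge have been inserted, it contains one or all vertices of $U$, since otherwise a merge would apply. Further copies would be deleted immediately. It therefore suffices to generate Poisson variables capped at $2h+1$. This can be done within the stated resources to total variation error $W^{-c}$, for any constant $c$. The resulting additional failure probability is negligible and is absorbed by the repetitions in Theorem 1.3. ∎

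## C Rigid Cuts

*Proof of Lemma 2.5.* For each $k\in\{1,2,4,\dots\}$ with $k<|U|$, draw $\lceil4(|U|/k)\ln(1/\gamma)\rceil$ independent uniform pairs $(s,t)\in U^2$. For each pair with $s\ne t$, construct a grid as follows.

Start from $\preceq_{s,t}$, whose comparisons are minimum-cut computations. For every triple of pairwise incomparable vertices, add all relations among its members. Let $\preceq'$ be the transitive closure. A triple that is pairwise incomparable under $\preceq'$ would also be so under $\preceq_{s,t}$, and would then have been made equivalent. Hence $\preceq'$ has no such triple.

By Dilworth's theorem, $U$ is the union of two disjoint $\preceq'$-chains. We find them by 2-coloring the incomparability graph. Sort each chain, remove $s$ and $t$, and keep at most the first $k$ vertices of each. Together with $s$, they form a grid of size at most $2k+1$. The total size of all grids is $O(|U|\log|U|\log(1/\gamma))=O(|U|\ell^2)$.

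Let $Y$ be rigid. By complementing, assume $|Y|\le|U|/2$, and choose $k$ with $k/2<|Y|\le k$. A random pair has $s\in Y$ and $t\notin Y$ with probability at least $k/(4|U|)$. Such a pair is therefore drawn for this $k$ with probability at least $1-\gamma$.

For this pair, $Y$ is downward closed under $\preceq_{s,t}$ because it is light. It splits no incomparable triple because it is rigid. It is thus downward closed under $\preceq'$, and meets each chain in a prefix of length at most $k$. Hence $Y$ is an entry of the grid. ∎

*Proof of Lemma 2.6.* Let $A_{ij}$ be the weight of $S_{ij}$ in $H$, which one counter computes in a pass. Submodularity gives
$$A_{ij}+A_{i'j'}\le A_{ij'}+A_{i'j}\qquad(i<i',\ j<j').$$
The column of the leftmost minimum of a row is therefore nondecreasing in the row index. Otherwise, some $i<i'$ and $j<j'$ would satisfy $A_{ij'}<A_{ij}$ and $A_{i'j}\le A_{i'j'}$, contradicting the inequality.

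Let $b:=\lceil n^{1/r}\rceil$. In pass $d=1,\dots,r$, find the leftmost minimum of every unsolved row whose index is divisible by $b^{r-d}$. It suffices to scan the columns between the minima of the nearest solved rows, using the boundary of the matrix if there is no such row. Each gap between solved rows contains at most $b$ new rows, and the column ranges of different gaps overlap only at endpoints. A pass thus evaluates at most $by+x+1=O(kn^{1/r})$ entries. After pass $r$, all row minima are known. ∎

## D Brittle Cuts

This section proves Lemma 2.7. All cuts are taken in $J$, and all partitions are partitions of $U$ with at least two parts.

### D.1 Compatible Partitions

Partitions $P$ and $Q$ are *compatible* if there are parts $A\in P$ and $B\in Q$ with $A\cup B=U$. For two cuts, this means that they do not cross.

**Claim D.1.**

1. Refinements of incompatible partitions are incompatible. A partition with at least three parts is incompatible with itself.
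2. If $P_1,P_2$ are incompatible and $Q$ is compatible with both, then $Q$ is compatible with $P_1\wedge P_2$.
3. A list of pairwise compatible partitions, each with at least three parts, satisfies $\sum_P(|P|-2)\le|U|-2$ and can be stored in $O(|U|)$ words.

*Proof.* Item 1 follows from the definition.

For item 2, take $A_i\in P_i$ and $B_i\in Q$ with $A_i\cup B_i=U$. If $B_1\ne B_2$, then $U\setminus A_1\subseteq B_1\subseteq U\setminus B_2\subseteq A_2$, so $P_1,P_2$ would be compatible. Hence $B_1=B_2$, and $A_1\cap A_2$ is a part of $P_1\wedge P_2$ that contains $U\setminus B_1$.

For item 3, fix $z\in U$. Call a part *outer* if it avoids $z$, and let $T_P$ be the union of the outer parts of $P$. For compatible $P,Q$, either $T_P$ and $T_Q$ are disjoint, or one of them lies in an outer part of the other partition. This follows by checking which of the two covering parts contain $z$.

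Start with the singleton classes of $U\setminus\{z\}$. Process the partitions in nondecreasing order of $|T_P|$, merging $T_P$ into one class. When $P$ is processed, every earlier $T_Q$ is disjoint from $T_P$ or lies in an outer part of $P$. Thus $T_P$ consists of at least $|P|-1$ classes, and their number drops by at least $|P|-2$. The total drop is at most $|U|-2$.

The outer parts form a laminar family of $O(|U|)$ sets. List them by nonincreasing size, and sort $U$ lexicographically by membership. Every outer part becomes an interval, so it suffices to store this order and the endpoints. ∎

The next lemma shows that incompatible near-minimum partitions are crossed by almost the same hyperedges, provided that one of them has three parts or more.

**Lemma D.2.** Let $P,Q$ be incompatible, with $|P|\ge3$ and $|\delta(P)|,|\delta(Q)|\le L+a$. Then $|\delta(P)\triangle\delta(Q)|\le12a$.

*Proof.* Let $m:=L-|\delta(P)\cap\delta(Q)|$. Each of $\delta(P)\setminus\delta(Q)$ and $\delta(Q)\setminus\delta(P)$ has size at most $m+a$. It thus suffices to prove $m\le5a$, and we assume the contrary.

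For $B\in Q$, let $x(B)$ count the hyperedges of $\delta(P)$ contained in $B$. For $A\in P$, let $y(A)$ count the hyperedges of $\delta(Q)$ contained in $A$. Then
$$\sum_Bx(B)\le m+a,\qquad\sum_Ay(A)\le m+a .$$
A hyperedge that crosses $A\cap B$ belongs to $\delta(P)\cap\delta(Q)$, or is counted by $x(B)$ or by $y(A)$. Every cut has size at least $L$, so
$$A\cap B\ne\emptyset\quad\Longrightarrow\quad x(B)+y(A)\ge m.\tag{3}$$

Let $A_1$ maximize $y$ and let $B_1$ maximize $x$. By incompatibility, some vertex lies outside $A_1\cup B_1$. It lies in $A_2\cap B_2$ for some $A_2\ne A_1$ and $B_2\ne B_1$. By maximality, $x(B_2)$ and $y(A_2)$ are both at most $(m+a)/2$. By (3), both are then at least $(m-a)/2$. Since $y(A_1)\ge y(A_2)$, a third part $A_3$ of $P$ satisfies
$$y(A_3)\le(m+a)-(m-a)=2a.$$

At least $L$ hyperedges of $\delta(P)$ meet $A_3$, so at most $a$ of them avoid it. Since $x(B_2)\ge(m-a)/2>a$, the set $A_3\cap B_2$ is nonempty. Now (3) gives $m\le(m+a)/2+2a$, that is, $m\le5a$, a contradiction. ∎

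### D.2 Anchors

We next construct polynomially many partitions such that each brittle cut is close to one of them. Let $(s,t,u_1,u_2,u_3)$ be distinct vertices. For $i=1,2,3$, let $Y_i$ be a smallest cut that contains $s,u_i$ and avoids the other three vertices, chosen by a fixed deterministic algorithm. Let $S$ be the set of vertices that lie in at least two of the $Y_i$, and let $B_i:=Y_i\setminus S$. Define
$$\mathcal A:=\{S,\ B_1,\ B_2,\ U\setminus(S\cup B_1\cup B_2)\}.$$
The four parts contain $s,u_1,u_2,t$, respectively. We call $\mathcal A$ an *anchor* if $|\delta(\mathcal A)|\le L+22\eta$.

**Claim D.3.** For every brittle cut $Y$, there is an anchor $\mathcal A$ with $|\delta(Y)\triangle\delta(\mathcal A)|\le264\eta$.

*Proof.* Take $s,t,u_1,u_2,u_3$ from Definition 2.4. They are distinct, since $s$ and $t$ are comparable to every vertex. Let $\mathcal A$ be their partition.

For $j\ne i$, incomparability gives a light cut that contains $s,u_i$ and avoids $t,u_j$. Intersecting the two such cuts for a fixed $i$ shows that $\operatorname{ex}(Y_i)\le2\eta$. All unions and intersections of the $Y_i$ contain $s$ and avoid $t$. Hence, for $\{i,j,k\}=\{1,2,3\}$,
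$$\operatorname{ex}(S\cup B_i)=\operatorname{ex}\big(Y_i\cup(Y_j\cap Y_k)\big)\le6\eta,\qquad\operatorname{ex}(Y_1\cup Y_2)\le4\eta.$$
The two differences of $Y_1\cup Y_2$ and $S\cup B_3$ are the nonempty sets $B_1\cup B_2$ and $B_3$. Posimodularity gives $\operatorname{ex}(B_1\cup B_2)\le10\eta$.

The cuts $S\cup B_1$, $S\cup B_2$ and $B_1\cup B_2$ are the three ways to pair the parts of $\mathcal A$. Their sizes sum to some $\sigma\le3L+22\eta$. Let $n_j$ count the hyperedges that meet exactly $j$ parts. Then
$$\sigma=2n_2+3n_3+3n_4,\qquad4L\le\sum_{A\in\mathcal A}|\delta(A)|=\sigma+n_4.$$
Therefore
$$2|\delta(\mathcal A)|=2(n_2+n_3+n_4)\le\sigma-n_4\le2\sigma-4L\le2L+44\eta,$$
so $\mathcal A$ is an anchor.

The set $Y$ contains $s,u_1$, and its complement contains $t,u_2$. Neither lies in one part of $\mathcal A$, so $Y$ and $\mathcal A$ are incompatible. Lemma D.2 with $a=22\eta$ completes the proof. ∎

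### D.3 Proof of Lemma 2.7

**Selecting anchors.** Scan all quintuples, and select an anchor whenever it is compatible with all anchors selected so far. Denote the selected anchors by $\mathcal A_1,\dots,\mathcal A_k$, and let $F_i:=\delta(\mathcal A_i)$. By Claim D.1(3), $k\le|U|$, and we store only their quintuples.

Every anchor is incompatible with a selected one, possibly itself. By Lemma D.2 and Claim D.3, every brittle cut $Y$ therefore has an index $i(Y)$ with
$$|\delta(Y)\triangle F_{i(Y)}|\le528\eta.\tag{4}$$

**Refining the anchors.** Let $\mathcal Z_i$ be the family of cuts $Z$ with $|\delta(Z)\setminus F_i|\le528\eta$, and let $Q_i$ be their common refinement. Two vertices lie in the same part of $Q_i$ exactly when their minimum separating cut in $J-F_i$ exceeds $528\eta$. Thus $Q_i$ can be computed as in Section A.2.

Each part of $\mathcal A_i$ belongs to $\mathcal Z_i$, so $Q_i$ refines $\mathcal A_i$, and
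$$Q_i=\bigwedge_{Z\in\mathcal Z_i}(\mathcal A_i\wedge Z).$$
By (4), every brittle cut $Y$ is a union of parts of $Q_{i(Y)}$.

Let $\Gamma$ be the graph on $\{1,\dots,k\}$ in which distinct $i,j$ are adjacent if $Q_i,Q_j$ are incompatible. We claim that adjacent indices satisfy
$$|F_i\triangle F_j|\le8000\eta.\tag{5}$$

Any two refinements of the same anchor are incompatible, by Claim D.1(1). Suppose that $\mathcal A_i\wedge Z$ and $\mathcal A_j\wedge Z'$ were compatible for all $Z\in\mathcal Z_i$ and $Z'\in\mathcal Z_j$. Repeated use of Claim D.1(2), first over $Z$ and then over $Z'$, would make $Q_i$ and $Q_j$ compatible. Hence some such pair is incompatible.

Both partitions in this pair are crossed by at most $L+550\eta$ hyperedges. Their sets of crossing hyperedges differ from $F_i$ and $F_j$, respectively, in at most $528\eta$ elements. Lemma D.2 gives $|F_i\triangle F_j|\le(12\cdot550+2\cdot528)\eta$, which proves (5).

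**Clustering.** Apply the decomposition of Linial and Saks [LS93] to $\Gamma$, as follows. Each index $j$ independently draws an integer radius $\rho_j$ with $\Pr[\rho_j\ge x]=(1-\gamma)^x$ for integers $x\ge0$. The *center* of $i$ is the smallest $j$ with $\operatorname{dist}_\Gamma(i,j)\le\rho_j$. We *keep* $i$ if this inequality is strict for its center. Radii above $n$ can be stored as $n$ without changing the outcome.

By memorylessness, each index is kept with probability $1-\gamma$. If $i$ is kept, then the ball of its center contains every neighbor of $i$, so the center of each neighbor is no larger. Adjacent kept indices therefore have the same center. Moreover, with probability at least $1-\gamma$, all radii are at most $\rho:=\lceil\gamma^{-1}\ln(n/\gamma)\rceil$.

For each connected component $C$ of the subgraph induced by the kept indices, output the pair
$$P_C:=\bigwedge_{i\in C}Q_i,\qquad F_C:=F_{\min C}.$$

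**The size bound.** Each $P_C$ refines an anchor, so it has at least three parts. Let $C\ne C'$ be two components. Every $Q_i$ with $i\in C$ is compatible with every $Q_j$ with $j\in C'$.

Order $C$ so that each index after the first is adjacent to an earlier one. By Claim D.1(1), the common refinement of each nonempty proper prefix is incompatible with the next partition. Claim D.1(2) then shows that $P_C$ is compatible with every $Q_j$ with $j\in C'$. Repeating the argument along $C'$ shows that $P_C$ and $P_{C'}$ are compatible. Item 1 of the lemma now follows from Claim D.1(3).

**Covering a brittle cut.** Fix a brittle cut $Y$. With probability at least $1-2\gamma$, the index $i(Y)$ is kept and all radii are at most $\rho$. Let $C$ be its component. Then $Y$ is a union of parts of $P_C$. The indices $i(Y)$ and $\min C$ have the same center, so their distance in $\Gamma$ is at most $2\rho$. By (4) and (5),
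$$|\delta(Y)\triangle F_C|\le528\eta+16000\rho\eta=:D=O(\eta\ell^2).$$
This proves item 2. ∎

## E Forest Pointer Jumping

### E.1 The Communication Bound

*Proof of Lemma 2.10.* Suppose a protocol writes $C\le qM/(10^4p^2)$ bits. Draw all labels independently. Pointers are uniform, and each leaf has bit $0$ with probability $\beta:=1/(100q)$. The answer is then $1$ with probability at least $0.99$. Let $v_{i,j}$ be the node reached at depth $j$ in tree $i$.

Fix the public coins. We use the rectangle property of deterministic protocols: given any prefix of the transcript, the players' inputs are independent, and the conditional distribution of a player's input changes only when that player speaks.

We first show that the last pointers remain nearly uniform. For a node $v$ at depth $j\le p$, let $\Delta(v)$ be the total variation distance from uniform of its pointer, given the first $j$ rounds. Define
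$$\epsilon_j:=\mathbb E\Big[\frac1q\sum_{i=1}^q\Delta(v_{i,j})\Big],$$
so that $\epsilon_0=0$.

Fix $1\le j\le p$, and condition on the transcript through the message of player $j$ in round $j$. This determines $\Delta(v)$ for all nodes at depths $j-1$ and $j$. Condition also on $v_{i,j-1}=u$, an event that depends only on the inputs of players $0,\dots,j-2$. Player $j-1$ has not yet spoken in round $j$, so the pointer of $u$ is still at distance $\Delta(u)$ from uniform. Since $\Delta\in[0,1]$, the conditional expectation of $\Delta(v_{i,j})$ is at most
$$\Delta(u)+\frac1M\sum_{v\text{ child of }u}\Delta(v).$$
Averaged over $i$, the second term is an average over $qM$ distinct nodes at depth $j$. By Cauchy–Schwarz, Jensen's inequality and Fact A.1,
$$\epsilon_j\le\epsilon_{j-1}+\sqrt{\frac1{qM}\,\mathbb E\sum_{v\text{ at depth }j}\Delta(v)^2}\le\epsilon_{j-1}+\frac1{100p}.$$
Thus $\epsilon_p\le0.01$.

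Call a leaf *exposed* if, given the whole transcript, its bit is $0$ with probability less than $0.9\beta$. By Fact A.1, the expected number of exposed leaves is at most $100C/\beta^2\le100n^4$. Let $i$ be a uniform index, independent of the input. Given the transcript, $i$ and $v_{i,p}$, the pointer of $v_{i,p}$ is at distance $\Delta(v_{i,p})$ from uniform on $n^5$ leaves. Hence
$$\Pr[v_{i,p+1}\text{ is exposed}]\le\epsilon_p+100/n\le0.02.$$

Let $\mathcal Z$ be the event that the bit of $v_{i,p+1}$ is $0$, which has probability $\beta$. Given the transcript, the identity of this leaf is independent of all the leaf bits. Therefore
$$\Pr[\text{output }1\mid\mathcal Z]\ge0.9\Pr[\text{output }1\text{ and }v_{i,p+1}\text{ is not exposed}]\ge0.9\,(\Pr[\text{output }1]-0.02).$$
This inequality remains valid after averaging over the coins. Correctness gives $\Pr[\text{output }1]\ge0.99\cdot\frac23$, so the left side exceeds $1/2$. But the answer is $0$ on $\mathcal Z$, which contradicts the error bound. ∎

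### E.2 The Reduction

*Proof of Lemma 2.11.* We construct a weighted hypergraph for one tree, combine $q$ of them, and then remove the weights. Let $M_j$ be the number of children of a node at depth $j$.

**Partitions.** Set $g:=\lceil13\ln n\rceil$, $N_{p+1}:=2$ and $N_j:=gN_{j+1}^2$. Then $gN_j=(2g)^{2^{p+1-j}}$. In particular,
$$\kappa:=gN_0=(\log n)^{O(2^p)}=n^{o(1)}.$$
Let $\Omega$ be a set of size $N_0$. We assign to every node $v$ at depth $j$ a partition $P_v$ of $\Omega$ into $N_j$ parts. The root gets the singletons, and we require the following.

- The partition of a child coarsens that of its parent.
- For distinct siblings $u,v$, every part of $P_u$ meets every part of $P_v$.

To see that this is possible, consider a node at depth $j$. For each child, color the $N_j$ parts independently and uniformly with $N_{j+1}$ colors, and merge parts of equal color. Two given color classes of two siblings are disjoint with probability $(1-N_{j+1}^{-2})^{N_j}\le n^{-13}$. There are at most $n^{10}N_{j+1}^2\le n^{12}$ such events, so some outcome avoids all of them. In that outcome every color is used. We fix these partitions independently of the input.

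**Hyperedges.** An internal node at depth $j$ that points to a child $u$ contributes all parts of $P_u$ as hyperedges of weight $w_j$. A leaf $v$ contributes one hyperedge of weight $1$. This hyperedge is the first part of $P_v$ if its bit is $0$, and $\Omega$ if its bit is $1$.

Writing $T_j$ for the total weight contributed by a subtree rooted at depth $j$, we set
$$T_{p+1}=1,\qquad w_j:=M_jT_{j+1}+1,\qquad T_j=N_{j+1}w_j+M_jT_{j+1}\le3N_{j+1}M_jT_{j+1}.$$
Since $\prod_{j=1}^{p+1}3N_j\le\kappa$ and $M^p\le2^pn$, we have $T_0\le\kappa2^pn^6\le n^7$.

**The minimum cut of one tree.** Let $v_0,\dots,v_{p+1}$ be the followed path. Let $\lambda_0$ be the total weight contributed by the nodes off this path, which does not depend on the input. Say that such a node *diverges at depth $j$* if it lies in the subtree of a sibling $u$ of $v_j$. Each of its hyperedges contains a part of $P_u$, and so meets every part of $P_{v_j}$. It therefore crosses every cut that is a union of parts of $P_{v_j}$.

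Let $S$ be one of the two parts of $P_{v_{p+1}}$. It is a union of parts of every $P_{v_j}$. Thus it is crossed by all hyperedges off the path, and by no hyperedge of $v_0,\dots,v_p$. Its weight is $\lambda_0$ plus the bit of $v_{p+1}$.

Let $Y$ be a cut other than $S$ and $\Omega\setminus S$, and let $j\le p$ be the largest index for which $Y$ is a union of parts of $P_{v_j}$. Then $Y$ is crossed by all hyperedges of nodes that diverge at depth at most $j$. It is also crossed by a hyperedge of $v_j$, because it splits a part of $P_{v_{j+1}}$. The weight $w_j$ of this hyperedge exceeds the total weight contributed by the proper descendants of $v_j$. Hence $Y$ is heavier than $S$.

**Combining the trees.** Let $b:=\lceil9\log n\rceil$ and $q:=\lfloor n/(bN_0)\rfloor$. Build the $q$ hypergraphs on disjoint ground sets, and identify one fixed vertex from each into a common vertex. Every cut splits at least one ground set. Conversely, a cut inside one ground set that avoids the common vertex is crossed only by hyperedges of that copy. The minimum cut is therefore $\lambda_0$ plus the AND of the $q$ bits. This value is at most $n^7$, and the total weight is at most $n^8$.

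**Removing the weights.** Replace each vertex $x$ by a block $\{x\}\times[b]$, and add all subsets of each block of size at least two as hyperedges. Pad the vertex set to size $n$. For each padding vertex $z$, add the hyperedges $\{z\}\cup I$ for all nonempty subsets $I$ of one fixed block. These fixed hyperedges belong to player $p+1$. A cut that splits a block, or separates a padding vertex from the fixed block, is crossed by at least $2^{b-1}-1>n^7$ of them.

The number of hyperedges of each tree node, and their weights, do not depend on the input. We can thus assign in advance a distinct nonempty set $I\subseteq[b]$ to each of the at most $n^8$ units of weight. A unit of weight on a hyperedge $e$ becomes the unweighted hyperedge $e\times I$. These hyperedges are distinct from each other. They are also distinct from the fixed ones, because $e$ meets at least two parts of a sibling partition and so $|e|\ge2$.

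Cuts that keep each block together, with the padding vertices on the side of the fixed block, retain their weights. The minimum cut is therefore unchanged. The final hypergraph is simple, has at most $n2^b+n^8=O(n^{10})$ hyperedges, and has rank at most $bN_0=(\log n)^{O(2^p)}$. ∎
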